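\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,bbm}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\phi}{\varphi}
\renewcommand{\hom}{\mathrm{Hom}}
\newcommand{\kk}{\mathbbm{k}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\gr}{\mathbf{gr}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\fg}{\mathsf{F}}
\newcommand{\lie}{\mathfrak{Lie}}
\newcommand{\catlie}{\mathsf{Cat}\,\lie}
\newcommand{\catass}{\mathsf{Cat}\,\mathfrak{Ass}^u}
\newcommand{\fan}{\mathcal{F}_\omega(\gr\op;\kk)}
\newcommand{\flie}{\mathcal{F}_{\lie}}
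\newcommand{\pp}{\mathsf{p}}
\newcommand{\prim}{\mathrm{Prim}\,}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\numberwithin{equation}{section}

\title[Analytic functors and the Magnus expansion]{Analytic contravariant functors on free groups via the Magnus expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Powell's theorem that, in characteristic zero, analytic contravariant functors on finitely-generated free groups are equivalent to modules over the PROP of the Lie operad. The equivalence is obtained in its explicit form.

The proof combines Yoneda's lemma with the substitution $x_i\mapsto \exp(X_i)$. This splits evaluation on a free group into a direct sum of corepresentable functors, and so provides projective generators at once. The morphisms between these are read off from the primitives of the tensor algebra. No homological calculation and no prior structure theory of polynomial functors is needed.
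\end{abstract}

\maketitle

\section{Introduction}

Functors on the category $\gr$ of finitely-generated free groups organize compatible families of representations of the automorphism groups of free groups; examples come from higher Hochschild homology \cite{PV} and from cocommutative Hopf algebras \cite{Pir}. Over a field $\kk$ of characteristic zero, which we fix once and for all, Powell \cite{Pow} has shown that a large class of these functors is governed by the Lie operad. The aim of this paper is to give an elementary proof of his theorem.

A functor from $\gr\op$ to $\kk$-vector spaces is \emph{analytic} if it is the union of its polynomial subfunctors; such functors form an abelian category $\fan$. Let $\catlie$ be the $\kk$-linear PROP of the Lie operad and let $\flie$ be the category of $\kk$-linear functors from $\catlie$ to vector spaces. The two categories are linked by a bimodule $P=(P_n)_{n\in\nat}$, denoted ${}_\Delta\catass$ in \cite{Pow}. The value of $P_n$ on the free group $\fg_m$ of rank $m$ is the multilinear part of $\kk\langle X_1,\dots,X_n\rangle^{\otimes m}$.

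\begin{THM}\label{THM:main}
(Theorem \ref{thm:main}; \cite[Theorems 1 and 3]{Pow}.)
The functors
\[
\hom(P,-)\ :\ \fan\longrightarrow\flie
\qquad\text{and}\qquad
P\otimes_{\catlie}-\ :\ \flie\longrightarrow\fan
\]
are mutually quasi-inverse equivalences.
\end{THM}

The proof occupies Sections \ref{sect:split} and \ref{sect:equiv}, after the definitions have been recalled in Section \ref{sect:background}. Section \ref{sect:further}, which is not needed for Theorem \ref{THM:main}, derives the companion results of \cite{Pow} on the polynomial filtration, enveloping algebras, tensor products and covariant functors.

\subsection{The Magnus expansion approach}

The difficulty in Theorem \ref{THM:main} is to show that the $P_n$ are projective generators. It disappears if one considers all the multihomogeneous components $Q_\alpha$, $\alpha\in\nat^n$, of the functor $\fg_m\mapsto\kk\langle X_1,\dots,X_n\rangle^{\otimes m}$ together, instead of the multilinear component alone.

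\begin{THM}\label{THM:split}
(Theorem \ref{thm:split}.)
For $F$ analytic and $n\in\nat$, evaluation on $\exp(X_1)\otimes\dots\otimes\exp(X_n)$ gives a natural isomorphism
\[
\bigoplus_{\alpha\in\nat^n}\hom(Q_\alpha,F)\ \cong\ F(\fg_n).
\]
\end{THM}

The reason is as follows. By Yoneda's lemma, an element of $F(\fg_n)$ is a natural family of linear maps $\kk[(\fg_n)^m]\to F(\fg_m)$. If $F$ has degree at most $d$, these maps vanish on the $(d+1)$st power of the augmentation ideal. Modulo that power, $x_i\mapsto\exp(X_i)$ identifies the group algebra with the truncation of $\kk\langle X_1,\dots,X_n\rangle^{\otimes m}$, which is graded.

Since $F\mapsto F(\fg_n)$ is exact, so is each of its summands. Projectivity and generation thus come from a single formula.

\subsection{Relation to earlier work}

There are two proofs of Theorem \ref{THM:main} in \cite{Pow}. Both first construct projective generators by dualizing injective functors studied in \cite{DPV,PV}, which requires an analysis of the polynomial filtration and a local finiteness theorem. The first proof then uses Vespa's calculation of $\mathrm{Ext}$ groups \cite{Ves}, the comparison theorem of \cite{DPV} and Koszul duality \cite{GK}. The second identifies the generators with the $P_n$ by a dimension count, and computes their morphisms using the Poincar\'e--Birkhoff--Witt theorem and associated graded functors. None of these steps is used here. Apart from the definitions, the only input to Theorem \ref{THM:main} is the textbook fact that the primitives of a tensor algebra form a free Lie algebra.

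The individual ingredients of our proof are not new. Lemma \ref{lem:passi} is an instance of the known link between polynomial functors and Passi's polynomial maps \cite{Pas}; see \cite{HPV,DPV} and the polynomiality ideal discussed in \cite{Kim}. Lemma \ref{lem:magnus} is the exponential form of the Magnus expansion \cite{Mag}, as in \cite[Appendix A]{Qui}. The closest work in spirit is Powell's sequel \cite{PowM}. It treats towers of covariant functors, builds their projective generators from the primitives of completed group rings, and describes the polynomial quotients of $\mathbb{Q}\gr$ in terms of $\catlie$.

Kim and Vespa \cite{KV} showed that $P$ corepresents the primitive part of a functor, and Kim \cite{Kim} recovered $\catlie$ from primitives over any commutative ring, as part of a general theory for Lawvere theories. The calculation in Section \ref{subsect:morphisms} is an easy case of these results. The last step is the usual Morita argument of Freyd and Mitchell \cite[Theorem 3.1]{Mit}. For a related result with values in a stable $\infty$-category, see Arone \cite{Aro}.

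The contribution of this paper is the observation that Theorem \ref{THM:split} can be proved directly from the definition of polynomiality, and that it replaces all of the structure theory.

\subsection{Notation}

The free group $\fg_n$ has basis $x_1,\dots,x_n$, and $\star$ denotes the free product. We write $\mathbf n=\{1,\dots,n\}$ and $|\alpha|=\sum_i\alpha_i$ for $\alpha\in\nat^n$. Unadorned tensor products are over $\kk$. Until Section \ref{subsect:covariant}, a functor on free groups means a functor from $\gr\op$ to $\kk$-vector spaces; it is determined by its restriction to the $\fg_n$. The linear map induced by a homomorphism $f$ is written $f^*$.

\section{Recollections on functors on $\gr\op$ and on $\catlie$}\label{sect:background}

This section introduces the objects that appear in Theorem \ref{THM:main}.

\subsection{Polynomial and analytic functors}

For a free product $G=G_0\star\dots\star G_d$ in $\gr$, let $\varepsilon_k$ be the endomorphism of $G$ that kills $G_k$ and is the identity on the other factors. The $\varepsilon_k$ are commuting idempotents.

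\begin{defn}
A functor $F$ has \emph{degree at most $d$} if, for every such free product,
\begin{equation}\label{eqn:poly}
\prod_{k=0}^d(1-\varepsilon_k^*)=0\quad\text{on }F(G).
\end{equation}
\end{defn}

Equivalently, the images of the $\varepsilon_k^*$ span $F(G)$. The image of $\varepsilon_k^*$ is that of the map induced by the split projection of $G$ that kills $G_k$. So the condition is the vanishing of the $(d+1)$st cross-effect, which is the definition used in \cite{HPV,Pow}. Grouping two factors together shows that degree at most $d$ implies degree at most $d+1$.

Condition \eqref{eqn:poly} passes to subfunctors, quotients and direct sums. Hence any $F$ has a largest subfunctor $\pp_dF$ of degree at most $d$, and $F$ is \emph{analytic} if $F=\bigcup_d\pp_dF$. Analyticity also passes to subfunctors, quotients and direct sums. Thus $\fan$ is abelian, with kernels and colimits formed pointwise.

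\subsection{Exponential functors}

A cocommutative Hopf algebra $H$ is a group object in cocommutative coalgebras, a category whose product is $\otimes$. Group words can therefore be evaluated in $H$, and this defines a functor $\Phi H$ with $\Phi H(\fg_m)=H^{\otimes m}$, naturally in $H$ (cf. \cite{Pir,PV}).

Explicitly, let $f:\fg_m\to\fg_n$ send $x_j$ to the word $w_j$. To compute $f^*(h_1\otimes\dots\otimes h_n)$, apply to $h_i$ the iterated coproduct with one output for each occurrence of $x_i^{\pm1}$ in $w_1,\dots,w_m$ (the counit if there is none). Then apply the antipode at the occurrences of $x_i^{-1}$, and multiply as the words prescribe. In particular, if $g_1,\dots,g_n$ are group-like, then
\begin{equation}\label{eqn:grouplike}
f^*(g_1\otimes\dots\otimes g_n)=w_1(g_1,\dots,g_n)\otimes\dots\otimes w_m(g_1,\dots,g_n).
\end{equation}

Let $T_n=\kk\langle X_1,\dots,X_n\rangle$ be the tensor Hopf algebra, with the $X_i$ primitive. Any $n$ primitive elements of $H$ are the images of the $X_i$ under a unique Hopf algebra map $T_n\to H$. The structure maps of $T_n$ preserve the multidegree, so that
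\[
\Phi T_n=\bigoplus_{\alpha\in\nat^n}Q_\alpha ,
\]
where $Q_\alpha(\fg_m)$ has as basis the tensors $u_1\otimes\dots\otimes u_m$ of words in which $X_i$ occurs $\alpha_i$ times in all.

\begin{nota}
For $\alpha\in\nat^n$, set
\[
e_\alpha=\frac{X_1^{\alpha_1}}{\alpha_1!}\otimes\dots\otimes\frac{X_n^{\alpha_n}}{\alpha_n!}\ \in\ Q_\alpha(\fg_n).
\]
For $\alpha=(1,\dots,1)\in\nat^n$, write $P_n$ for $Q_\alpha$ and $\xi_n=X_1\otimes\dots\otimes X_n$ for $e_\alpha$.
\end{nota}

\begin{lem}\label{lem:basic}
Let $\alpha\in\nat^n$.
\begin{enumerate}
\item The functor $Q_\alpha$ has degree at most $|\alpha|$.
\item The functor $Q_\alpha$ is a quotient of $P_{|\alpha|}$.
\item The functor $P_n$ is generated by $\xi_n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a basis of $G_0\star\dots\star G_{|\alpha|}$ made up of bases of the factors. A tensor of words has only $|\alpha|$ letters, so there is a $k$ such that all its slots belonging to $G_k$ are empty words. It is then killed by $1-\varepsilon_k^*$.

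(2) Use a Hopf algebra map $T_{|\alpha|}\to T_n$ that sends exactly $\alpha_i$ of the generators to $X_i$, for each $i$. Every basis element of $Q_\alpha(\fg_m)$ lifts to one of $P_{|\alpha|}(\fg_m)$.

(3) A basis element $u_1\otimes\dots\otimes u_m$ of $P_n(\fg_m)$ equals $f^*\xi_n$, where $f(x_j)=u_j(x_1,\dots,x_n)$.
\end{proof}

\subsection{The category $\catlie$ and the bimodule $P$}

Let $L_n\subset T_n$ be the Lie subalgebra generated by the $X_i$. We use the following classical result \cite[Theorems 0.5 and 1.4]{Reu}:
\begin{equation}\label{eqn:friedrichs}
L_n\text{ is the free Lie algebra on }X_1,\dots,X_n,\quad\text{and}\quad L_n=\prim T_n .
\end{equation}

For $S\subset\mathbf n$, let $\lie(S)\subset L_n$ be the space of Lie polynomials that are multilinear in the $X_i$, $i\in S$, and involve no other variable. The category $\catlie$ has objects $\nat$ and morphism spaces
\begin{equation}\label{eqn:catlie}
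\catlie(n,m)=\bigoplus_{f:\mathbf n\to\mathbf m}\ \bigotimes_{j=1}^m\lie(f^{-1}(j))\ =\ L_n^{\otimes m}\cap P_n(\fg_m),
\end{equation}
with composition given by substitution of Lie polynomials.

Let $\lambda=l_1\otimes\dots\otimes l_m$ belong to one of these summands. The substitution $X_j\mapsto l_j$ is a Hopf algebra map $T_m\to T_n$, and it induces a morphism
\[
\rho_\lambda:P_m\longrightarrow P_n,\qquad\rho_\lambda(\xi_m)=\lambda .
\]
This is linear in each $l_j$, so $\rho_\lambda$ is defined for all $\lambda\in\catlie(n,m)$, and $\rho_{\mu\circ\lambda}=\rho_\lambda\circ\rho_\mu$. Thus $P=(P_n)_{n\in\nat}$ is a right $\catlie$-module in $\fan$.

\begin{rem}
The basis of $P_n(\fg_m)$ is indexed by the maps $\mathbf n\to\mathbf m$ with totally ordered fibres. So $P_n(\fg_m)=\catass(n,m)$, where $\mathfrak{Ass}^u$ is the operad of unital associative algebras, and $\rho_\lambda$ is precomposition with the image of $\lambda$ in $\catass$. In \cite{Pow}, the action of $\gr\op$ on $\catass$ is defined by taking the multilinear part of $V\mapsto\Phi T(V)$. Hence $P$ is the bimodule ${}_\Delta\catass$ of that paper.
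\end{rem}

\section{Splitting the evaluation functors}\label{sect:split}

The aim of this section is to prove Theorem \ref{THM:split}. Fix $n,d\in\nat$ and consider the functors
\[
Y=\kk\,\hom_\gr(-,\fg_n),\qquad Q=\bigoplus_{\alpha\in\nat^n,\ |\alpha|\le d}Q_\alpha .
\]
Identify $\hom_\gr(\fg_m,\fg_n)$ with the direct product $\Gamma=(\fg_n)^m$, by evaluation on the basis. Then $Y(\fg_m)$ is the group algebra $\kk\Gamma$; let $I$ be its augmentation ideal. Likewise, $Q(\fg_m)$ is an algebra, namely the quotient of $T_n^{\otimes m}$ by the terms of total degree greater than $d$.

\begin{lem}\label{lem:passi}
If $F$ has degree at most $d$, then every morphism $Y\to F$ vanishes on $I^{d+1}\subset Y(\fg_m)$.
\end{lem}

\begin{proof}
By Yoneda's lemma, the morphism is $a\mapsto a^*v$ for some $v\in F(\fg_n)$. The ideal $I^{d+1}$ is spanned by the products $(a_0-1)\cdots(a_d-1)$ with $a_k\in\Gamma$.

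Let $G$ be the free product of $d+1$ copies of $\fg_m$, and write $x_j^{(k)}$ for the generators of the $k$th copy. Let $a:G\to\fg_n$ restrict to $a_k$ on the $k$th copy, and define $\delta:\fg_m\to G$ by $\delta(x_j)=x_j^{(0)}\cdots x_j^{(d)}$. For $S\subset\{0,\dots,d\}$, the composite $a\circ\big(\prod_{k\in S}\varepsilon_k\big)\circ\delta$ is the ordered product $\prod_{k\notin S}a_k$ in $\Gamma$. Expanding, the image of $(a_0-1)\cdots(a_d-1)$ in $F(\fg_m)$ is therefore
\[
\delta^*\,\prod_{k=0}^d(1-\varepsilon_k^*)\,a^*v ,
\]
which is zero by \eqref{eqn:poly}.
\end{proof}

Let $\theta:Y\to Q$ be the morphism that corresponds by Yoneda's lemma to $\sum_{|\alpha|\le d}e_\alpha\in Q(\fg_n)$. This element is the truncation of $\exp(X_1)\otimes\dots\otimes\exp(X_n)$.

\begin{lem}\label{lem:magnus}
For each $m$, the map $\theta$ induces an isomorphism $\kk\Gamma/I^{d+1}\cong Q(\fg_m)$.
\end{lem}

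\begin{proof}
Write $x_{ij}\in\Gamma$ and $X_{ij}\in Q(\fg_m)$ for $x_i$ and $X_i$ placed in the $j$th factor. The operations $f^*$ on $\Phi T_n$ preserve the degree, so they extend to formal power series, where the $\exp(X_i)$ are group-like. By \eqref{eqn:grouplike}, $\theta$ sends $(w_1,\dots,w_m)\in\Gamma$ to the truncation of $\bigotimes_j w_j(\exp X_1,\dots,\exp X_n)$. In other words, $\theta$ is the algebra map with $\theta(x_{ij})=\exp(X_{ij})$. It sends $I$ to terms of positive degree, so it kills $I^{d+1}$.

Conversely, the elements $\log(x_{ij})=\sum_{r=1}^d(-1)^{r-1}(x_{ij}-1)^r/r$ lie in $I/I^{d+1}$, and those with different indices $j$ commute. Hence $X_{ij}\mapsto\log(x_{ij})$ defines an algebra map $Q(\fg_m)\to\kk\Gamma/I^{d+1}$. The two maps are mutually inverse on the generators.
\end{proof}

\begin{thm}\label{thm:split}
For any functor $F$, the map $(\phi_\alpha)\mapsto\sum_\alpha\phi_\alpha(e_\alpha)$ is a natural isomorphism
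\begin{equation}\label{eqn:split_d}
\bigoplus_{\alpha\in\nat^n,\ |\alpha|\le d}\hom(Q_\alpha,F)\ \stackrel{\cong}{\longrightarrow}\ (\pp_dF)(\fg_n).
\end{equation}
Hence, if $F$ is analytic, the same formula gives a natural isomorphism
\begin{equation}\label{eqn:split}
\bigoplus_{\alpha\in\nat^n}\hom(Q_\alpha,F)\ \stackrel{\cong}{\longrightarrow}\ F(\fg_n).
\end{equation}
\end{thm}

\begin{proof}
By Lemma \ref{lem:basic}(1), any morphism $Q\to F$ has image in $\pp_dF$, so we may suppose that $F=\pp_dF$. The map \eqref{eqn:split_d} is then precomposition with $\theta$,
\[
\hom(Q,F)\longrightarrow\hom(Y,F)=F(\fg_n).
\]
By Lemmas \ref{lem:passi} and \ref{lem:magnus}, $\theta$ is surjective and every morphism $Y\to F$ kills its kernel. So this map is bijective. Taking the union over $d$ gives \eqref{eqn:split}.
\end{proof}

\begin{cor}\label{cor:generators}
On $\fan$, each functor $\hom(P_n,-)$ is exact and preserves direct sums. If $F$ is analytic and $\hom(P_n,F)=0$ for all $n$, then $F=0$.
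\end{cor}

\begin{proof}
By \eqref{eqn:split}, $\hom(P_n,-)$ is a direct summand of the functor $F\mapsto F(\fg_n)$, which is exact and preserves direct sums. If $\hom(P_n,F)=0$ for all $n$, then $\hom(Q_\alpha,F)=0$ for all $\alpha$ by Lemma \ref{lem:basic}(2). So $F=0$, again by \eqref{eqn:split}.
\end{proof}

\section{The explicit equivalence}\label{sect:equiv}

This section identifies the morphisms between the $P_n$ and deduces Theorem \ref{THM:main}.

\subsection{Morphisms between the projective generators}\label{subsect:morphisms}

\begin{prop}\label{prop:prim}
For a cocommutative Hopf algebra $H$, the map $\phi\mapsto\phi(\xi_m)$ is an isomorphism
\[
\hom(P_m,\Phi H)\cong(\prim H)^{\otimes m}.
\]
\end{prop}

\begin{proof}
The map to $H^{\otimes m}$ is injective by Lemma \ref{lem:basic}(3). For $1\le i\le m$, let $c_i,q_i,q_i':\fg_{m+1}\to\fg_m$ respectively identify $x_i$ with $x_{i+1}$, kill $x_i$, and kill $x_{i+1}$, the generators being renumbered in order. On $\Phi H$, the operator $D_i=c_i^*-q_i^*-q_i'^{\,*}$ applies $h\mapsto\Delta h-1\otimes h-h\otimes1$ to the $i$th tensor factor. So the common kernel of the $D_i$ is $(\prim H)^{\otimes m}$. Since $D_i\xi_m=0$ and $\phi$ is natural, $\phi(\xi_m)$ lies in this kernel.

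Conversely, primitives $h_1,\dots,h_m$ define a Hopf algebra map $T_m\to H$, and hence a morphism $P_m\subset\Phi T_m\to\Phi H$ that sends $\xi_m$ to $h_1\otimes\dots\otimes h_m$.
\end{proof}

\begin{cor}\label{cor:ff}
The map $\lambda\mapsto\rho_\lambda$ is an isomorphism $\catlie(n,m)\cong\hom(P_m,P_n)$.
\end{cor}

\begin{proof}
Take $H=T_n$. By Proposition \ref{prop:prim} and \eqref{eqn:friedrichs}, evaluation on $\xi_m$ embeds $\hom(P_m,P_n)$ in $L_n^{\otimes m}\cap P_n(\fg_m)$, which is $\catlie(n,m)$ by \eqref{eqn:catlie}. This embedding sends $\rho_\lambda$ to $\lambda$.
\end{proof}

\subsection{The equivalence}

For $F\in\fan$, define $\RR F=\hom(P,F)\in\flie$ by $\RR F(n)=\hom(P_n,F)$, with $\lambda$ acting by $\phi\mapsto\phi\circ\rho_\lambda$. For $M\in\flie$, let $\LL M=P\otimes_{\catlie}M$ be the quotient of $\bigoplus_nP_n\otimes M(n)$ by the relations $\rho_\lambda(p)\otimes v=p\otimes\lambda v$. This functor is analytic, by Lemma \ref{lem:basic}(1). By construction, $\LL$ is left adjoint to $\RR$.

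\begin{thm}\label{thm:main}
The functors $\LL:\flie\to\fan$ and $\RR:\fan\to\flie$ are mutually quasi-inverse equivalences.
\end{thm}

\begin{proof}
For $M=\catlie(n,-)$, one has $\LL M=P_n$, and the unit $M\to\RR\LL M$ is the isomorphism of Corollary \ref{cor:ff}. The functor $\RR\LL$ preserves direct sums and cokernels, by Corollary \ref{cor:generators}. Every object of $\flie$ is the cokernel of a map between direct sums of the $\catlie(n,-)$. Hence the unit is always an isomorphism.

Let $c:\LL\RR F\to F$ be the counit. By the triangle identity, $\RR c$ is an isomorphism. Since $\RR$ is exact, it kills the kernel and the cokernel of $c$. Both are therefore zero, by Corollary \ref{cor:generators}.
\end{proof}

\section{Further consequences}\label{sect:further}

This section shows that the other principal results of \cite{Pow} on this equivalence follow quickly from the same method.

\subsection{Weights and the polynomial filtration}

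Let $s_i$ be the endomorphism of $\fg_n$ that squares $x_i$ and fixes the other generators. For $F$ analytic, write $F(\fg_n)_\alpha$ for the image of $\hom(Q_\alpha,F)$ under \eqref{eqn:split}. For $M\in\flie$, let $M^{\le d}$ be the submodule that agrees with $M$ in arities at most $d$ and vanishes in higher arities.

\begin{prop}\label{prop:weights}
Let $F$ be analytic.
\begin{enumerate}
\item $F(\fg_n)_\alpha=\{v\in F(\fg_n)\mid s_i^*v=2^{\alpha_i}v\text{ for all }i\}$. In particular, $\RR F(n)$ is the subspace of $F(\fg_n)$ on which every $s_i^*$ acts by $2$.
\item $\RR(\pp_dF)=(\RR F)^{\le d}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The binomial theorem gives $s_i^*e_\alpha=2^{\alpha_i}e_\alpha$. The powers of $2$ are distinct in $\kk$, so \eqref{eqn:split} is the decomposition into simultaneous eigenspaces.

(2) For $n\le d$, any morphism $P_n\to F$ has image in $\pp_dF$. For $n>d$, comparing \eqref{eqn:split_d} with \eqref{eqn:split} for the functor $\pp_dF$ shows that $\hom(P_n,\pp_dF)=0$.
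\end{proof}

\subsection{Enveloping algebras}

A Lie algebra $\g$ defines $\underline{\g}\in\flie$ by $\underline{\g}(n)=\g^{\otimes n}$, with morphisms acting by evaluation of Lie polynomials.

\begin{cor}
There is a natural isomorphism $P\otimes_{\catlie}\underline{\g}\cong\Phi(U\g)$.
\end{cor}

\begin{proof}
The functor $\Phi(U\g)$ is the union of the images of the morphisms $\Phi T_n\to\Phi(U\g)$ defined by finite families of elements of $\g$, so it is analytic. In characteristic zero, $\prim U\g=\g$ \cite[Theorem 5.18]{MM}. Hence Proposition \ref{prop:prim} gives $\RR\Phi(U\g)(n)\cong\g^{\otimes n}$. If $\phi$ corresponds to $h_1\otimes\dots\otimes h_n$, then $\phi\rho_\lambda(\xi_m)=\lambda(h_1,\dots,h_n)$. Thus $\RR\Phi(U\g)\cong\underline{\g}$, and Theorem \ref{thm:main} applies.
\end{proof}

\subsection{The convolution and tensor products}

It is convenient here to index $\catlie$ by finite sets. The convolution product on $\flie$ is given by $(M\odot N)(\mathbf n)=\bigoplus_{S\subset\mathbf n}M(S)\otimes N(S^c)$. Let $\lambda=\bigotimes_jl_j$ lie in the summand of \eqref{eqn:catlie} indexed by $f$, and put $\lambda_U=\bigotimes_{j\in U}l_j$ for $U\subset\mathbf m$. Then $\lambda$ acts on the summand indexed by $S$ as $\lambda_U\otimes\lambda_{U^c}$ if $S=f^{-1}(U)$, and as zero if $S$ is not of this form. The unit for $\odot$ is $\kk$ in arity $0$.

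Counting letters as in Lemma \ref{lem:basic}(1) shows that $P_a\otimes P_b$ has degree at most $a+b$. Every analytic functor is a quotient of a direct sum of the $P_n$, so $\fan$ is closed under the pointwise tensor product.

\begin{cor}
The equivalence $(\flie,\odot)\simeq(\fan,\otimes)$ is symmetric monoidal.
\end{cor}

\begin{proof}
For $S\subset\mathbf n$, let $1_S\in\nat^n$ be its indicator function and put $P_S=Q_{1_S}$; this is $P_{|S|}$ with its letters labelled by $S$. The coproduct of $T_n$ is a Hopf algebra map, so it induces $\Phi T_n\to\Phi T_n\otimes\Phi T_n$, with components $\Delta_S:P_n\to P_S\otimes P_{S^c}$. Define
\[
\RR F\odot\RR F'\longrightarrow\RR(F\otimes F'),\qquad\phi\otimes\phi'\longmapsto(\phi\otimes\phi')\circ\Delta_S .
\]
Substitution of primitives commutes with the coproduct. Hence $\Delta_S\rho_\lambda=(\rho_{\lambda_U}\otimes\rho_{\lambda_{U^c}})\Delta_U$ if $S=f^{-1}(U)$, and $\Delta_S\rho_\lambda=0$ if $S$ is not of this form. So the map is $\catlie$-linear. For the constant functor, $\RR\kk$ is $\kk$ in arity $0$, by Proposition \ref{prop:weights}. The associativity, symmetry and unit axioms follow from the corresponding properties of the coproduct.

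Finally, $\Delta_S(\xi_n)=e_{1_S}\otimes e_{1_{S^c}}$. Under \eqref{eqn:split}, the map in arity $n$ is therefore the inclusion
\[
\bigoplus_{S\subset\mathbf n}F(\fg_n)_{1_S}\otimes F'(\fg_n)_{1_{S^c}}\ \subset\ (F\otimes F')(\fg_n)_{(1,\dots,1)} .
\]
This is an equality, since weights add under tensor products by Proposition \ref{prop:weights}(1).
\end{proof}

\subsection{Covariant functors}\label{subsect:covariant}

Polynomiality for a covariant functor on $\gr$ is defined by the covariant form of \eqref{eqn:poly}. It is thus preserved, in both directions, by vector space duality $(-)^\sharp$. An object is called \emph{finite} if it has a finite composition series.

\begin{cor}
The functor $N\mapsto\hom_{\catlie}(P,N)$ is an equivalence from finite right $\catlie$-modules to finite polynomial functors on $\gr$.
\end{cor}

\begin{proof}
One has $\catlie(n,m)=0$ for $n<m$, and $\catlie(n,n)$ is the group algebra of the symmetric group. So simple $\catlie$-modules are finite-dimensional and concentrated in one arity, and a module is finite exactly when its total dimension is finite.

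If $M\in\flie$ is finite, then $\LL M$ is a quotient of a finite direct sum of the $P_n$, so it is polynomial with finite-dimensional values. Conversely, if $F$ is polynomial with finite-dimensional values, then $\RR F$ is finite by Proposition \ref{prop:weights}. Dualizing, $N\mapsto(\LL N^\sharp)^\sharp\cong\hom_{\catlie}(P,N)$ is an equivalence from finite right modules to covariant polynomial functors with finite-dimensional values. In particular, such functors are finite.

It remains to see that a simple covariant polynomial functor $E$ has finite-dimensional values. By Corollary \ref{cor:generators}, there is a non-zero morphism $P_n\to E^\sharp$ for some $n$. Its transpose $E\to P_n^\sharp$ is non-zero, hence injective.
\end{proof}

\end{document}
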